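\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}

\title{Chow rings of $\M_{0,n}(G/P,\beta)$: stability and counterexamples}
\author{Claude}
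\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational Chow ring of the moduli space $\M_{0,n}(X,\beta)$ of maps from smooth pointed rational curves to a flag variety $X=G/P$, in a range of codimensions that grows linearly with the smallest degree of $\beta$. Oprea conjectured that the Chow groups stabilize for sufficiently positive $\beta$. For $G$ simple, we prove that this holds for all $n$ if and only if $X$ has Picard number one. In particular the conjecture is true for Grassmannians and false for every other flag variety of $\SL_N$. In general the stable Chow ring depends only on the ray through $\beta$, and we exhibit a class which is nonzero on the ray of the highest root and zero on a general ray.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group, let $P\subsetneq G$ be a parabolic subgroup, and put $X=G/P$. We write $\M_{0,n}(X,\beta)$ for the moduli stack of maps of class $\beta$ from smooth $n$-pointed rational curves to $X$. This paper concerns the way in which its Chow ring depends on $\beta$. Chow groups and cohomology groups have rational coefficients throughout.

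Let $\ell_1,\dots,\ell_\rho$ be the Schubert divisors, so that $\rho$ is the Picard number of $X$. A class $\beta\in H_2(X;\ZZ)$ is determined by its degrees $d_i=\ell_i\cdot\beta$. We set
\[ m(\beta)=\min(d_1,\dots,d_\rho), \]
and we consider the moduli space only when $m(\beta)\geq 1$.

For $X=\PP^r$ the Chow ring does not depend on the degree, by work of Pandharipande \cite{Pa} and Oprea \cite{OpThesis}. Oprea conjectured that for flag varieties the Chow groups stabilize once $\beta$ is sufficiently positive \cite[\S3]{OpFlags}; the positivity hypothesis appears in the updated version of that paper. We use the following form of this property. The pair $(X,n)$ is \emph{Chow stable} if, for each $k$, the number
\[ \dim \CH^k(\M_{0,n}(X,\beta)) \]
is the same for all $\beta$ with $m(\beta)$ sufficiently large in terms of $k$. Other readings of positivity are discussed in \S\ref{subsec:samples}.

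Our description of the Chow ring uses one algebraic construction. Let $\Lambda$ be a commutative graded $\QQ$-algebra with $\Lambda^0=\QQ$, and let $\beta$ be a linear form on $\Lambda^1$. Let $\tau$ be a variable of degree two. Define $\RR_\beta(\Lambda)$ to be the commutative graded $\QQ[\tau]$-algebra generated by symbols $a'$ and $a''$, linear in $a\in\Lambda$ and of degrees $\deg a$ and $\deg a-1$, with relations $1'=1$, $1''=0$, and
\begin{equation}\label{eqn:relations}
(ab)'=a'b'+\tau a''b'',\qquad (ab)''=a'b''+a''b',\qquad a''=\beta(a)\ \text{ for } a\in\Lambda^1 .
\end{equation}
Taking $\Lambda=\CH^*(X)$, we put
\[
R_{\beta,n}=\begin{cases}
\RR_\beta(\CH^*(X)) & n=0,\\
\RR_\beta(\CH^*(X))[\zeta]/(\zeta^2-\tau) & n=1,2,\\
\RR_\beta(\CH^*(X))/(\tau) & n\geq 3,
\end{cases}
\]
where $\zeta$ has degree one. A finite presentation is given in Lemma \ref{lem:presentation}.

\begin{mainthm}\label{thm:ring}
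For all $n\geq 0$ and all $\beta$ with $m(\beta)\geq1$, there is a surjective homomorphism of graded rings
\[ R_{\beta,n}\longrightarrow \CH^*(\M_{0,n}(X,\beta)). \]
There is a constant $C$, depending only on $X$, such that it is bijective in degree $k$ whenever $m(\beta)\geq C(k+1)$.
\end{mainthm}

Theorem \ref{thm:ring} turns the conjecture into a question about the Hilbert functions of the rings $R_{\beta,n}$. Our main result answers it. Let $\theta$ be the highest root of $G$, and let $\beta_\theta$ be the class of the torus-invariant curve attached to $\theta$. Its degrees are $\langle\omega_i,\theta^\vee\rangle\geq1$, where $\omega_i$ is the fundamental weight of $\ell_i$.

\begin{mainthm}\label{thm:classification}
The pair $(X,n)$ is Chow stable for all $n$ if and only if $\rho=1$. If $\rho\geq2$, then it is not Chow stable for any of $n=0,1,2$. More precisely, there are then an integer $k\leq\dim X$ and a class $\beta$ with $m(\beta)\geq 1$ such that
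\[ \dim\CH^k(\M_{0,n}(X,d\beta_\theta))>\dim\CH^k(\M_{0,n}(X,d\beta)) \]
for $n\leq2$ and all sufficiently large $d$.
\end{mainthm}

For $n\geq3$ the Chow ring is that of the space of parameterized maps $\PP^1\to X$. Stability can fail there too. Write $\Fl(n_1,\dots,n_s)$ for the variety of flags in $\CC^N$ whose successive quotients have dimensions $n_1,\dots,n_s$, and $\Fl_N$ for the variety of complete flags.

\begin{mainthm}\label{thm:parameterized}
Let $n\geq3$.
\begin{enumerate}
\item If $X=\Fl(n_1,\dots,n_s)$ and $2n_j\leq N-2$ for some $1<j<s$, then $(X,n)$ is not Chow stable. This applies to every flag variety of $\SL_N$ of Picard number at least three.
\item If $P$ is a Borel subgroup, then $(X,n)$ is Chow stable if and only if $G$ has rank at most two.
\end{enumerate}
\end{mainthm}

We do not classify all the stable pairs with $n\geq 3$. The following weaker form of the conjecture holds for every $X$ and $n$.

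\begin{maincor}\label{cor:rays}
Fix $X$, $n$ and $k$, and consider the classes with $m(\beta)\geq C(k+1)$. In degrees at most $k$, the ring $\CH^*(\M_{0,n}(X,\beta))$ depends up to isomorphism only on the ray through $\beta$. Moreover, there is a nonzero homogeneous polynomial $\Delta$ such that $\dim\CH^k(\M_{0,n}(X,\beta))$ takes its minimum value whenever $\Delta(d_1,\dots,d_\rho)\neq0$.
\end{maincor}

\subsection{Sample calculations}\label{subsec:samples}
Tables \ref{table:fl3} and \ref{table:fl4} give the polynomial $\sum_k\dim\CH^k(\M_{0,n}(X,\beta))\,t^k$ for $X=\Fl_3$ and $X=\Fl_4$, when $m(\beta)$ is large. They are derived in \S\ref{sec:lowrank}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
$n$ & $d_1\neq d_2$ & $d_1=d_2$\\ \hline
$0$ & $1+t$ & $1+t+t^2$\\ \hline
$1,2$ & $1+2t+t^2$ & $1+2t+2t^2+t^3$\\ \hline
$\geq3$ & $1+t$ & $1+t$\\ \hline
\end{tabular}
\medskip
\caption{Chow groups of $\M_{0,n}(\Fl_3,(d_1,d_2))$}
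\label{table:fl3}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|c|}
\hline
ray of $(d_1,d_2,d_3)$ & $n\geq 3$\\ \hline
$(1,1,1)$, $(1,2,3)$ or $(3,2,1)$ & $1+2t+2t^2+t^3$\\ \hline
any other & $1+2t+t^2$\\ \hline
\end{tabular}
\medskip
\caption{Chow groups of $\M_{0,n}(\Fl_4,(d_1,d_2,d_3))$}
\label{table:fl4}
\end{table}

The tables show that two natural stronger notions of positivity do not restore stability. One could ask that the slopes of the successive quotients of the flag on $\PP^1$ be increasing and far apart. For $\Fl_3$ and $\beta=(d,d)$ these slopes are $-d,0,d$, so the exceptional ray satisfies this condition, as do the nearby rays. One could instead ask that the differences $d_{i+1}-d_i$ be large. This holds far out on the exceptional ray $(1,2,3)$ of $\Fl_4$ and on the rays near it.

\subsection{Maps and the stack of bundles}
A map $\PP^1\to G/P$ is a $P$-bundle together with a trivialization of the induced $G$-bundle. Modulo $G$, the space of maps is therefore open in the stack of $P$-bundles. That stack is built from the stack of bundles for the Levi factor by a sequence of linear fibrations, and this gives the generators in Theorem \ref{thm:ring}. To see that there are no further relations in the stated range, we compare with the space of continuous maps.

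\subsection{The role of the diagonal}
When $\rho\geq2$, there is a fibration of smooth manifolds $X\to X'$ onto a flag manifold of positive dimension which contracts $\beta_\theta$. It is not holomorphic. For $\Fl_3$ it sends a flag $V_1\subset V_2$ to the line $V_2\cap V_1^\perp$. Pull back the class of the diagonal of $X'\times X'$ by evaluation at two marked points. By Cramer's rule the result vanishes when $\beta$ has nonzero image in $H_2(X')$. On curves contained in the fibers it is the Euler class of $X'$, and we show that it is nonzero for $\beta=\beta_\theta$. This forces a jump in the Hilbert function. The argument is carried out algebraically in \S\ref{sec:dependence}.

\subsection{Related work}
Pandharipande \cite{Pa} identified $\CH^*(\M_{0,0}(\PP^r,d))$ with the Chow ring of the Grassmannian of lines, and Oprea \cite{OpThesis} treated marked points. With integer coefficients the answer depends on $d$, as shown by Cavalieri--Fulghesu \cite{CF}. For flag varieties of $\SL_N$, Oprea proved that the cohomology of the space of genus-zero stable maps is tautological \cite{OpFlags} and described its divisor classes \cite{OpDiv}. Bryan, Elek, Manners, Salafatinos and Vakil \cite{BEMSV} computed the motivic class of the space of based maps to $\Fl_N$ under a positivity condition on the degrees.

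The Chow ring of the stack of vector bundles on $\PP^1$ was determined by H.~Larson \cite{La}. Lemma \ref{lem:bunL} extends the rational generation statement to reductive groups. The comparison of holomorphic and continuous maps goes back to Segal \cite{Se}, and we use the version for $G/P$ due to Boyer, Hurtubise, Mann and Milgram \cite{BHMM}. The Koszul complex in \S\ref{sec:topology} is a case of Haefliger's model for section spaces \cite{Ha}. That the rational homotopy type of a mapping space can vary with the component is classical; see M{\o}ller--Raussen \cite{MR}. The determinant which represents the diagonal is the Bezoutian of Scheja--Storch \cite{SS}.

\section{Tautological classes}\label{sec:taut}

Let $r$ be the rank of $G$, let $W$ be its Weyl group, and let $S$ be the symmetric algebra of its rational weight space. Let $L$ be the Levi factor of $P$, with Weyl group $W_L$. By the theorems of Chevalley and Borel,
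\[ S^W=\QQ[f_1,\dots,f_r],\qquad S^{W_L}=\QQ[x_1,\dots,x_r],\qquad \CH^*(X)=S^{W_L}/(f_1,\dots,f_r), \]
with $f_j$ and $x_i$ homogeneous and $2=\deg f_1<\deg f_2\leq\dots\leq\deg f_r$. We take $x_1,\dots,x_\rho$ to be the fundamental weights representing $\ell_1,\dots,\ell_\rho$. The other $x_i$ have degree at least two. The definition of $R_{\beta,n}$ makes sense for every $\beta=(d_1,\dots,d_\rho)\in\QQ^\rho$.

For a $\QQ[\tau]$-algebra $E$, write $E[\zeta]$ for $E[\zeta]/(\zeta^2-\tau)=E\oplus\zeta E$. The relations \eqref{eqn:relations} express a universal property. A homomorphism of $\QQ[\tau]$-algebras $\RR_\beta(\Lambda)\to E$ is the same as a homomorphism of $\QQ$-algebras
\begin{equation}\label{eqn:universal}
\Lambda\to E[\zeta],\qquad a\mapsto a'+\zeta a'',
\end{equation}
such that $a''=\beta(a)$ for $a\in\Lambda^1$.

\begin{lem}\label{lem:presentation}
The ring $\RR_\beta(S^{W_L})$ is the polynomial ring
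\[ F=\QQ[\tau,\,x_1',\dots,x_r',\,x_{\rho+1}'',\dots,x_r'']. \]
For $a\in S^{W_L}$, the elements $a',a''\in F$ depend polynomially on $\beta$, and
\[ R_{\beta,0}=F/(f_1',\dots,f_r',f_1'',\dots,f_r''). \]
\end{lem}
\begin{proof}
A homomorphism \eqref{eqn:universal} from $S^{W_L}$ is a free choice of the $x_i'$ and $x_i''$, subject to $x_i''=d_i$ for $i\leq\rho$. One computes $a'$ and $a''$ by substituting $x_i'+\zeta x_i''$ for $x_i$ in $a$. The homomorphism factors through $\CH^*(X)$ exactly when every $f_j'+\zeta f_j''$ is zero.
\end{proof}

Let $\Mor_\beta$ be the scheme of morphisms $\PP^1\to X$ of class $\beta$. It is quasi-projective, and it is smooth because $T_X$ is globally generated. We have
\[ \M_{0,n}(X,\beta)=[(\Mor_\beta\times\mathrm{Conf}_n(\PP^1))/\mathrm{PGL}_2]. \]
We use equivariant Chow groups as in \cite{EG}. With rational coefficients we may replace $\mathrm{PGL}_2$ by $\SL_2$. We also use the following fact \cite[\S6.7]{Br}: if a connected reductive group $H$ acts on a smooth variety $Y$, then
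\begin{equation}\label{eqn:forget}
\CH^*(Y)=\CH^*_H(Y)/\CH^{>0}_H(\mathrm{pt})\cdot\CH^*_H(Y).
\end{equation}

Identify $\CH^*_{\SL_2}(\mathrm{pt})$ with $\QQ[\tau]$ by $\tau=-c_2$, and put $E_\beta=\CH^*_{\SL_2}(\Mor_\beta)$. By the projective bundle formula,
\[ \CH^*_{\SL_2}(\Mor_\beta\times\PP^1)=E_\beta[\zeta],\qquad \zeta=c_1(\mathcal{O}(1)). \]
The evaluation map $\mathrm{ev}\colon\Mor_\beta\times\PP^1\to X$ is $\SL_2$-invariant. Its pullback is a homomorphism of the form \eqref{eqn:universal}, so it defines
\[ \Phi\colon R_{\beta,0}\to E_\beta . \]

\begin{lem}\label{lem:markings}
The ring $\CH^*(\M_{0,n}(X,\beta))$ is $E_\beta$ for $n=0$, is $E_\beta[\zeta]$ for $n=1,2$, and is $E_\beta/(\tau)=\CH^*(\Mor_\beta)$ for $n\geq3$.
\end{lem}
\begin{proof}
The cases $n=0,1$ were just described. Forgetting the second marking is an affine bundle, which gives $n=2$. For $n\geq3$ the moduli space is $\M_{0,n}\times\Mor_\beta$. Pullback from $\Mor_\beta$ is surjective because $\M_{0,n}$ is open in an affine space, and injective because the projection has a section. Now apply \eqref{eqn:forget}.
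\end{proof}

\section{Maps and principal bundles}\label{sec:bundles}

In this section we prove that $\Phi$ is surjective. For a linear algebraic group $H$, let $\Bun_H$ be the smooth stack of $H$-bundles on $\PP^1$. Its open substacks of finite type are quotient stacks, since a trivialization along a sufficiently thick point removes all automorphisms. Their Chow groups have flat pullbacks, excision sequences and cycle class maps \cite{EG,Kr}.

We recall the theorem of Atiyah and Bott \cite{AB} in genus zero; see also \cite{Te}. Suppose that $H$ is connected and reductive, and choose homogeneous polynomial generators of $H^*(BH)$. Then $\Bun_H$ has the homotopy type of the space $\Map(S^2,BH)$ of continuous maps. The cohomology of each component is the polynomial ring on the K\"unneth components of positive degree of the corresponding characteristic classes of the universal bundle.

The components of $\Bun_L$ are indexed by $\pi_1(L)=H_2(X;\ZZ)$. Let $\Bun_L^\beta$ be the component indexed by $\beta$.

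\begin{lem}\label{lem:bunL}
Let $\V\subset\Bun_L^\beta$ be an open substack of finite type. Then $\CH^*(\V)$ is generated by the K\"unneth components of the characteristic classes $x_i$ of the universal bundle on $\V\times\PP^1$.
\end{lem}
\begin{proof}
By Grothendieck's theorem \cite{Gr}, there are only countably many isomorphism classes of $L$-bundles on $\PP^1$. Since $\CC$ is uncountable, $\V$ has finitely many points. It is therefore stratified by classifying stacks $B\Gamma$ of linear algebraic groups. Each $B\Gamma$ has no odd rational cohomology, and its rational cycle class map is an isomorphism \cite{To}.

Remove the strata one at a time, taking a closed stratum at each step. By induction the Gysin sequences break into short exact sequences in even degrees. Comparing them with the excision sequences shows that $\CH^k(\V)\to H^{2k}(\V)$ is an isomorphism. The same short exact sequences show that restriction to $\V$ from any larger open substack of finite type is surjective in cohomology. Passing to the limit over an exhaustion, $H^*(\Bun_L^\beta)\to H^*(\V)$ is surjective. The lemma follows from the theorem of Atiyah and Bott.
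\end{proof}

\begin{lem}\label{lem:bunP}
Let $\V$ be as above, and let $\V_P$ be its preimage under $\Bun_P\to\Bun_L$. Then $\V_P$ is of finite type, and $\CH^*(\V)\to\CH^*(\V_P)$ is surjective.
\end{lem}
\begin{proof}
Using the lower central series of the unipotent radical, factor $P\to L$ into surjections $H\to\bar H$ whose kernel is a vector group $V$ with a linear action of $\bar H$. It is enough to treat one map $\Bun_H\to\Bun_{\bar H}$, over an open substack $\mathcal U$ of finite type.

For an algebraic space $Z$ of finite type over $\mathcal U$, put $Z_H=Z\times_{\Bun_{\bar H}}\Bun_H$. Let $\mathcal E$ be the vector bundle on $Z\times\PP^1$ associated with $V$. Suppose first that $Z$ is affine. The obstruction to lifting the $\bar H$-bundle to $H$ lies in $H^2(Z\times\PP^1,\mathcal E)=0$. A choice of lift identifies $Z_H$ with the stack of $\mathcal E$-torsors. This is $[K^1/K^0]$, where $K^0\to K^1$ is a complex of vector bundles representing the derived pushforward of $\mathcal E$ to $Z$. In particular $\Bun_H\to\Bun_{\bar H}$ is smooth and of finite type.

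If $Z$ is also integral, then after shrinking it we have $Z_H\cong Z\times\mathbb A^a\times B\mathbb G_a^b$, which has the same Chow groups as $Z$. By excision and noetherian induction, pullback from $Z$ to $Z_H$ is surjective for every $Z$. Finally, take $Z$ to be an algebraic space which is open in a vector bundle over $\mathcal U$, with complement of codimension greater than $k$. Then $Z$ and $Z_H$ compute $\CH^k$ of $\mathcal U$ and of its preimage.
\end{proof}

\begin{prop}\label{prop:surjective}
The homomorphism $\Phi$ is surjective.
\end{prop}
\begin{proof}
The trivial $G$-bundle on $\PP^1$ has automorphism group $G$, and $H^1(\PP^1,\mathfrak g\otimes\mathcal O)=0$. It therefore defines an open substack $BG\subset\Bun_G$. A reduction of the trivial bundle to $P$ is a map $\PP^1\to X$. Hence $[\Mor_\beta/G]$ is an open substack of $\Bun_P$. It is of finite type, so it lies in $\V_P$ for some $\V\subset\Bun_L^\beta$ as above. The maps
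\[ \CH^*(\V)\to\CH^*(\V_P)\to\CH^*_G(\Mor_\beta)\to\CH^*(\Mor_\beta) \]
are surjective, by Lemma \ref{lem:bunP}, excision, and \eqref{eqn:forget} respectively. The characteristic class $x_i$ pulls back to $\mathrm{ev}^*x_i$. By Lemma \ref{lem:bunL}, the ring $\CH^*(\Mor_\beta)=E_\beta/(\tau)$ is generated by the images of the $x_i'$ and $x_i''$. So $\Phi$ is surjective modulo $\tau$, and it is surjective by induction on the degree.
\end{proof}

\section{Continuous maps and relations}\label{sec:topology}

Let $\Map_\beta$ be the space of continuous maps $\PP^1\to X$ of class $\beta$. The group $K=\mathrm{SU}(2)$ acts on it through the source. We write $Y_K$ for the Borel construction of a $K$-space $Y$. As in \S\ref{sec:taut}, evaluation defines a homomorphism
\[ \Phi^{\mathrm{top}}\colon R_{\beta,0}\to H^*_K(\Map_\beta), \]
which doubles degrees.

\begin{prop}\label{prop:topological}
The homomorphism $\Phi^{\mathrm{top}}$ is injective.
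\end{prop}
\begin{proof}
The fibration $X\to BP\to BG$ induces an isomorphism $\pi_2(X)\cong\pi_2(BP)$. So $(\Map_\beta)_K$ is the homotopy fiber product of
\begin{equation}\label{eqn:cospan}
\Map_\beta(S^2,BP)_K\longrightarrow\Map(S^2,BG)_K\longleftarrow BK,
\end{equation}
where the right arrow comes from a constant map. The three spaces are simply connected, because $P$ and $G$ are connected and have vanishing $\pi_2$, and $G$ is simply connected.

We have $BP\simeq BL$. By the theorem of Atiyah and Bott, the Serre spectral sequences over $BK$ are concentrated in even degrees, and \eqref{eqn:cospan} induces in cohomology the diagram
\[ F\longleftarrow\QQ[\tau,u_1,\dots,u_r,v_1,\dots,v_r]\longrightarrow\QQ[\tau]. \]
Here $u_j+\zeta v_j$ is the pullback of $f_j\in H^*(BG)$ by evaluation. The left arrow sends $u_j,v_j$ to $f_j',f_j''$, and the right arrow sends them to zero.

These polynomial rings, with zero differential, are the minimal Sullivan models of the three spaces. A Sullivan representative of either map is then its induced map in cohomology. The Koszul resolution on the $u_j$ and $v_j$ is a relative Sullivan model of the right arrow. By the Eilenberg--Moore theorem for Sullivan models \cite[\S15(c)]{FHT}, the fiber product is modeled by
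\[ F\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r),\qquad d\xi_j=f_j',\quad d\eta_j=f_j''. \]
The differential lowers the exterior degree by exactly one. The coboundaries lying in $F$ thus form the ideal generated by the $f_j'$ and $f_j''$. By Lemma \ref{lem:presentation}, $R_{\beta,0}$ injects into cohomology.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}
We need the following result.

\begin{thm}[{Boyer--Hurtubise--Mann--Milgram \cite{BHMM}}]\label{thm:BHMM}
There is a constant $c>0$, depending only on $X$, such that the inclusion of based holomorphic maps $\PP^1\to X$ of class $\beta$ into based continuous maps of class $\beta$ induces an isomorphism on homology in degrees at most $\lfloor c\,m(\beta)\rfloor-1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Put $C=2/c$ and suppose that $m(\beta)\geq C(k+1)$. By Theorem \ref{thm:BHMM}, the relative cohomology of the pair of based mapping spaces vanishes in degrees at most $2k$. Evaluation at a point is $G$-equivariant, so it makes $(\Map_\beta,\Mor_\beta)$ a fiber bundle pair over $X$, whose fiber is the based pair. Applying the Serre spectral sequence over $X$ and then over $BK$ gives
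\[ H^i_K(\Map_\beta,\Mor_\beta)=0\qquad\text{for } i\leq2k. \]
So restriction from $\Map_\beta$ to $\Mor_\beta$ is injective in these degrees. The composite of $\Phi^{\mathrm{top}}$ with restriction is the composite of $\Phi$ with the cycle class map. By Proposition \ref{prop:topological}, $\Phi$ is injective in degrees at most $k$. With Proposition \ref{prop:surjective}, this proves the theorem for $n=0$. The other cases follow from Lemma \ref{lem:markings}.
\end{proof}

\section{Dependence on the curve class}\label{sec:dependence}

\begin{lem}\label{lem:scaling}
For $\lambda\in\QQ^\times$, the graded rings $R_{\lambda\beta,n}$ and $R_{\beta,n}$ are isomorphic.
\end{lem}
\begin{proof}
The substitution $a'\mapsto a'$, $a''\mapsto\lambda a''$, $\tau\mapsto\lambda^{-2}\tau$, $\zeta\mapsto\lambda^{-1}\zeta$ carries the relations for $\lambda\beta$ to nonzero multiples of those for $\beta$.
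\end{proof}

Fix $n$ and $k$. By Lemma \ref{lem:presentation}, the degree-$k$ part $R^k_{\beta,n}$ is the cokernel of a matrix $M_\beta$ of fixed size whose entries are polynomials in $\beta$. Call $\beta\in\QQ^\rho$ \emph{exceptional} for $(n,k)$ if the rank of $M_\beta$ is less than its generic rank. By Lemma \ref{lem:scaling}, the exceptional classes form a proper Zariski closed cone.

\begin{proof}[Proof of Corollary \ref{cor:rays}]
The first statement follows from Theorem \ref{thm:ring} and Lemma \ref{lem:scaling}. For the second, take a nonzero homogeneous polynomial vanishing on the exceptional cone.
\end{proof}

\begin{lem}\label{lem:criterion}
Fix $n$ and $k$.
\begin{enumerate}
\item Let $\delta\in F^k$ depend polynomially on $\beta$. Suppose that its image in $R_{\beta,n}$ is zero for a Zariski dense set of $\beta$, and nonzero for $\beta=\beta_\theta$. Then $\beta_\theta$ is exceptional.
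\item Suppose that $\beta_\theta$ is exceptional, and let $\beta$ be a nonexceptional integral class with $m(\beta)\geq1$. Then
\[ \dim\CH^k(\M_{0,n}(X,d\beta_\theta))>\dim\CH^k(\M_{0,n}(X,d\beta))\qquad\text{for } d\geq C(k+1). \]
In particular $(X,n)$ is not Chow stable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e$ be the generic rank of $M_\beta$. The matrix obtained by adjoining the column $\delta$ has rank at most $e$ on a dense set, hence everywhere. At $\beta_\theta$ its rank is $\operatorname{rank}M_{\beta_\theta}+1$. This proves (1). The inequality in (2) follows from Theorem \ref{thm:ring} and Lemma \ref{lem:scaling}. A class $\beta$ as in (2) exists because $\ZZ_{>0}^\rho$ is Zariski dense.
\end{proof}

\subsection{The diagonal class}\label{subsec:diagonal}
Assume that $\rho\geq2$. The space $\CH^1(X)$ consists of the $W_L$-invariant rational weights, and $\beta_\theta$ is the form $\langle\,\cdot\,,\theta^\vee\rangle$. Choose a nonzero $\ell\in\CH^1(X)$ with $\langle\ell,\theta^\vee\rangle=0$. We use standard facts on reflection groups from \cite[Chapters 1 and 3]{Hu}.

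The stabilizer $W_\ell\subset W$ is generated by the reflections that fix $\ell$. It contains $W_L$ and $s_\theta$. Write
\[ S^{W_\ell}=\QQ[y_1,\dots,y_r]\subset S^{W_L}, \]
with $y_i$ homogeneous and $y_1=\ell$. Regard each $f_j$ as a polynomial in $y$. With a second set of variables $\tilde y$, choose homogeneous polynomials $B_{ji}$ such that
\begin{equation}\label{eqn:bezout}
f_j(y)-f_j(\tilde y)=\sum_{i}B_{ji}(y,\tilde y)\,(y_i-\tilde y_i),
\end{equation}
and put $D(y,\tilde y)=\det(B_{ji})$. Then $D(y,y)=\det(\partial f_j/\partial y_i)$. The Jacobian of the basic invariants of a Weyl group is a nonzero multiple of the product of its positive roots. Applying this to $W$ and $W_\ell$, the chain rule gives
\begin{equation}\label{eqn:euler}
D(y,y)=\kappa\prod_{\alpha>0,\ \langle\ell,\alpha^\vee\rangle\neq0}\alpha,\qquad\kappa\in\QQ^\times.
\end{equation}
Let $k(\ell)$ be the number of factors. None of them is a root of $L$, so $k(\ell)\leq\dim X$.

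Let $\HH=S/(f_1,\dots,f_r)$ be the coinvariant algebra. The product of all positive roots spans its top degree. It is divisible by \eqref{eqn:euler}, so
\begin{equation}\label{eqn:nonzero}
D(y,y)\neq0\quad\text{in }\HH.
\end{equation}

In $F[\zeta]$, put $y_i^\pm=y_i'\pm\zeta y_i''$, and write
\[ D(y^+,y^-)=\delta+\zeta\epsilon,\qquad\delta,\epsilon\in F. \]
The element $\delta$ has degree $k(\ell)$ and depends polynomially on $\beta$.

\begin{prop}\label{prop:vanishing}
If $\beta(\ell)\neq0$, then $\delta=0$ in $R_{\beta,n}$ for every $n$.
\end{prop}
\begin{proof}
We have $f_j(y^\pm)=f_j'\pm\zeta f_j''$, so \eqref{eqn:bezout} gives
\[ 2\zeta f_j''=2\zeta\sum_iB_{ji}(y^+,y^-)\,y_i''. \]
The ring $F[\zeta]$ is a polynomial ring, with $\zeta$ in place of $\tau$, so we may cancel $2\zeta$. By Cramer's rule, $D(y^+,y^-)\,y_1''$ lies in the ideal of $F[\zeta]$ generated by the $f_j''$. Since $y_1''=\beta(\ell)$, taking the component in $F$ gives $\beta(\ell)\,\delta\in(f_1'',\dots,f_r'')$.
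\end{proof}

\begin{prop}\label{prop:nonvanishing}
There is a ring homomorphism $\psi\colon R_{\beta_\theta,0}\to\HH$ with $\psi(\tau)=\theta^2/4$ and $\psi(\delta)=D(y,y)$.
\end{prop}
\begin{proof}
Let $E\subset S$ be the ring of $s_\theta$-invariants, made into a $\QQ[\tau]$-algebra by $\tau\mapsto\theta^2/4$. Then $S=E[\zeta]$ with $\zeta=\theta/2$. The two components of $a\in S$ are
\[ a'=\frac{a+s_\theta a}{2},\qquad a''=\frac{a-s_\theta a}{\theta}. \]
If $a$ has degree one, then $a''=\langle a,\theta^\vee\rangle$. So the inclusion $S^{W_L}\subset E[\zeta]$ has the form \eqref{eqn:universal} for $\beta=\beta_\theta$, and it defines a homomorphism $F\to E$. This sends $f_j'$ to $f_j$ and $f_j''$ to zero, so it induces $\psi$.

Each $y_i$ is $s_\theta$-invariant, so $y_i^+$ and $y_i^-$ both map to $y_i$. Hence $\delta+\zeta\epsilon$ maps to $D(y,y)\in E$. Comparing components in $E\oplus\zeta E$ gives $\psi(\delta)=D(y,y)$.
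\end{proof}

\subsection{Proofs of Theorems \ref{thm:classification} and \ref{thm:parameterized}}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
If $\rho=1$, all positive classes lie on one ray, and Corollary \ref{cor:rays} gives stability for every $n$.

Suppose that $\rho\geq2$ and $n\leq2$, and take $k=k(\ell)$. By Proposition \ref{prop:vanishing}, $\delta$ vanishes in $R_{\beta,n}$ for $\beta$ outside a hyperplane. By Proposition \ref{prop:nonvanishing} and \eqref{eqn:nonzero}, it is nonzero in $R_{\beta_\theta,0}$, which is a subring of $R_{\beta_\theta,n}$. Apply Lemma \ref{lem:criterion}, with a class $\beta$ that is nonexceptional for each of $n=0,1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parameterized}(1)]
Write $S=\QQ[z_1,\dots,z_N]/(z_1+\dots+z_N)$, so that $\theta=z_1-z_N$. Let $J\subset\{1,\dots,N\}$ be the $j$th block of indices. Put $a=n_j$ and $b=N-a$. The set $J$ contains neither $1$ nor $N$, so we may take $\ell=\sum_{i\in J}z_i$ in \S\ref{subsec:diagonal}. Then $k(\ell)=ab$. For $n\geq3$, the map $\psi$ induces $R_{\beta_\theta,n}\to\HH/(\theta)$. By Proposition \ref{prop:vanishing} and Lemma \ref{lem:criterion}, it is enough to prove that
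\[ D(y,y)\notin\theta\HH. \]
We will find $\gamma\in\HH$ with $\theta\gamma=0$ and $D(y,y)\gamma\neq0$.

Put $u=z_1$ and $v=z_N$, and let $h_e=\sum_{i=0}^eu^iv^{e-i}$. The subring of $\HH=H^*(\Fl_N)$ generated by $u$ and $v$ is
\begin{equation}\label{eqn:twovariables}
H^*(\Fl(1,N-2,1))=\QQ[u,v]/(u^N,v^N,h_{N-1}).
\end{equation}
Take $\gamma=\sum_{i=0}^{N-1}i\,u^iv^{N-1-i}$. Then
\[ \theta\gamma=(u-v)\gamma=Nu^N-u\,h_{N-1}=0. \]

View $\Fl_N$ as the manifold of $N$-tuples of orthogonal lines. Taking the span of the lines indexed by $J$ is a fibration $\Fl_N\to\Gr(a,N)$ with fiber $\Fl_a\times\Fl_b$. It identifies $H^*(\Gr(a,N))$ with $\HH^{W_\ell}$. The class $D(y,y)$ is a nonzero element of top degree in this subring, so it is a nonzero multiple of the class of a fiber. Restriction from $\HH$ to the cohomology of the fiber is surjective. By Poincar\'e duality on the fiber, $D(y,y)\gamma\neq0$ as soon as $\gamma$ has nonzero restriction.

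By \eqref{eqn:twovariables} for $\Fl_b$, we must therefore check that $\gamma\neq0$ in $\QQ[u,v]/(u^b,v^b,h_{b-1})$. Modulo $(u^b,v^b)$, the degree $N-1$ part has as a basis the monomials $u^iv^{N-1-i}$ with $a\leq i\leq b-1$. The product of $h_{b-1}$ with any monomial of degree $a$ reduces to the sum of all these basis elements. There are $b-a=N-2a\geq2$ of them, and their coefficients in $\gamma$ are distinct. So $\gamma\neq0$, as required.

If $X$ has Picard number at least three, then $s\geq4$ and $n_2+n_3\leq N-2$. The hypothesis then holds for $j=2$ or $j=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parameterized}(2)]
Here $S^{W_L}=S$, and $\beta$ is a vector in the Cartan subalgebra $\mathfrak t$. Let $\partial_\beta$ be the derivative in that direction. Lemma \ref{lem:presentation} gives
\begin{equation}\label{eqn:borel}
R_{\beta,n}=S/(f_1,\dots,f_r,\ \partial_\beta f_1,\dots,\partial_\beta f_r)\qquad(n\geq3).
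\end{equation}
Rank one is covered by Theorem \ref{thm:classification}. The quadratic form $f_1$ is definite. So in rank two, $S/(f_1,\partial_\beta f_1)\cong\QQ[h]/(h^2)$ for every rational $\beta\neq0$. The other relations have degree at least two, so this ring is $R_{\beta,n}$. Stability follows from Theorem \ref{thm:ring}.

Let $r\geq3$, and put $k=\deg f_2-1$. The form $f_1$ is now irreducible over $\CC$. For every nonzero complex linear form $\lambda$, the sequence $f_1,\lambda$ is therefore regular, and the degree-$k$ part of $S_\CC/(f_1,\lambda)$ has a dimension $\mu$ independent of $\lambda$.

Each $\partial_{\theta^\vee}f_j$ is anti-invariant under $s_\theta$, hence divisible by $\theta$, and $\partial_{\theta^\vee}f_1$ is a nonzero multiple of $\theta$. So $R_{\beta_\theta,n}=\HH/(\theta)$, which has dimension $\mu$ in degree $k$.

On the other hand, $f_1$ does not divide $f_2$. Otherwise the quotient would be an invariant of smaller degree, and $f_2$ would be a polynomial in $f_1$. Choose $w\in\mathfrak t_\CC$ with $f_1(w)=0$ and $f_2(w)\neq0$. By Euler's identity, $\partial_wf_1$ vanishes at $w$ and $\partial_wf_2$ does not. Hence $\partial_wf_2\notin(f_1,\partial_wf_1)$, and the cokernel of the complex matrix $M_w$ has dimension less than $\mu$. The generic rank of $M_\beta$ is at least the rank of $M_w$, so $\beta_\theta$ is exceptional for $(n,k)$. Apply Lemma \ref{lem:criterion}(2).
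\end{proof}

\section{Low rank calculations}\label{sec:lowrank}

We now derive Tables \ref{table:fl3} and \ref{table:fl4}. For $X=\Fl_N$, put $b_i=d_i-d_{i-1}$ for $1\leq i\leq N$, where $d_0=d_N=0$. Write $z_i$ for $z_i'$, and use the power sums $p_e$ as basic invariants. Then $R_{\beta,0}$ is the quotient of $\QQ[\tau,z_1,\dots,z_N]$ by the components of
\[ p_e'+\zeta p_e''=\sum_{i=1}^N(z_i+\zeta b_i)^e,\qquad1\leq e\leq N. \]
The rings found below vanish in degrees greater than three. By Theorem \ref{thm:ring}, they are the entire Chow rings as soon as $m(\beta)\geq4C$.

\begin{prop}
For $X=\Fl_3$ and $d_1,d_2>0$, we have
\[ R_{\beta,0}\cong\begin{cases}\QQ[h]/(h^2)& d_1\neq d_2,\\ \QQ[h]/(h^3)& d_1=d_2,\end{cases} \]
with $\tau=-3h^2$.
\end{prop}
\begin{proof}
The linear relations $\sum z_i=\sum b_iz_i=0$ give
\[ (z_1,z_2,z_3)=h\cdot(b_2-b_3,\ b_3-b_1,\ b_1-b_2). \]
Then $p_2'=(3h^2+\tau)\sum b_i^2$, so $\tau=-3h^2$. The two remaining relations are
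\[ p_3''=-36\,b_1b_2b_3\,h^2,\qquad p_3'=12\,(b_2-b_3)(b_3-b_1)(b_1-b_2)\,h^3. \]
The first coefficient is zero exactly when $b_2=d_2-d_1=0$. In that case the second is nonzero.
\end{proof}

The other rows of Table \ref{table:fl3} follow by adjoining $\zeta$ or by setting $\tau=0$.

\begin{prop}
Let $X=\Fl_4$, $n\geq3$ and $d_1,d_2,d_3>0$. The Hilbert series of $R_{\beta,n}$ is $1+2t+2t^2+t^3$ if $\beta$ is proportional to $(1,1,1)$, $(1,2,3)$ or $(3,2,1)$. Otherwise it is $1+2t+t^2$.
\end{prop}
\begin{proof}
In \eqref{eqn:borel}, the linear relations cut out the plane $\Pi=\{\sum z_i=\sum b_iz_i=0\}$. The quadratic relations are $\sum z_i^2$ and $\sum b_iz_i^2$. The first is definite on $\Pi$, hence irreducible over $\QQ$. If the second is not a multiple of it on $\Pi$, they form a regular sequence. The quotient by them vanishes in degree three, and the Hilbert series is $1+2t+t^2$.

Otherwise $Q=\sum c_iz_i^2$ vanishes on $\Pi$, where $c_i=b_i-c$ for some $c\in\QQ$. The plane $\Pi$ is cut out by the covectors $(1,1,1,1)$ and $(c_1,\dots,c_4)$. We distinguish cases by the rank of $Q$, which is positive.
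\begin{itemize}
\item In rank four, these covectors would span an isotropic plane for the dual form. But their pairing under that form is $4$.
\item In rank three, $\Pi$ would contain the kernel of $Q$. That is a coordinate axis, which does not lie in $\sum z_i=0$.
\item In rank two, with $c_i,c_j\neq0$, the condition is $c_i+c_j=0$. Then $c=0$, since $\sum b_i=0$.
\item In rank one, three of the $b_i$ are equal.
\end{itemize}
As the $d_i$ are positive, $(b_1,\dots,b_4)$ is proportional to $(1,0,0,-1)$, $(1,1,1,-3)$ or $(3,-1,-1,-1)$. These are the three stated rays.

In the first case $R_{\beta,n}=\HH/(z_1-z_4)$. The ring $\HH$ is free over \eqref{eqn:twovariables}, on generators of degrees zero and one, and setting $u=v$ in \eqref{eqn:twovariables} gives $\QQ[u]/(u^3)$. In the other two cases $R_{\beta,n}$ is $\HH/(z_4)$ or $\HH/(z_1)$, and both are isomorphic to $H^*(\Fl_3)$. In all three cases the Hilbert series is $(1+t)(1+t+t^2)$.
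\end{proof}

\end{document}
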